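\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\txi}{\widetilde{\xi}}
\newcommand{\boot}{\mathrm{boot}}

\title{A Short Proof for the Slightly Conservative Bootstrap\\ of Maxima of Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the coverage bounds of \cite{deng2020} for the conservative and the exact bootstrap of the maximum of sums of independent random vectors. It covers the empirical bootstrap and the multiplier bootstrap with third moment match, under the original moment and tail conditions. The proof rests on one differential inequality: along an interpolation between two sums, a logistic smoothing of the distribution function of the maximum varies no faster than a constant times its own density. The two smoothed distribution functions therefore differ by at most a horizontal shift. No permutation averaging, iteration, or anti-concentration along the interpolation is needed. The argument also gives more than the original theorem. Once the inflation of the bootstrap quantile exceeds a constant multiple of $\{(\log(np))^3/n\}^{1/4}$ times a fourth moment scale, the one-sided coverage error is of order at most $1/(np)$ plus a tail probability of the data.
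\end{abstract}

\section{Introduction}

Consider independent random vectors $X_1,\ldots,X_n$ in $\R^p$ with a common mean, arranged as the rows of a matrix $\boldsymbol X$, and the statistic
\[
T_n=\max_{1\le j\le p}\frac1{\sqrt n}\sum_{i=1}^n(X_{i,j}-\E X_{i,j}).
\]
Simultaneous confidence bounds for the $p$ means are obtained by estimating the $(1-\alpha)$-quantile of $T_n$ with a bootstrap quantile $t_\alpha^*$. The dimension $p$ may be much larger than $n$, and the correlations are arbitrary.

\cite{cck2013,cck2017} justified this procedure through Gaussian approximation. \cite{dz2020} compared $T_n$ with its bootstrap version directly, using the third moment match and a Lindeberg replacement in random order, and obtained the rate $\{(\log(np))^5/n\}^{1/6}$. \cite{cckk2022} raised the exponent to $1/4$ for light-tailed data by iterating the replacement. \cite{deng2020} obtained the exponent $1/4$ in terms of only the largest average fourth moment and a tail probability. The main theorem of that paper shows that the \emph{conservative bootstrap}, which uses $1.01\,t_\alpha^*$, undercovers by an amount that can be as small in order as $\{(\log p)/n\}^{1/2}$.

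More recent work gives faster Gaussian approximations over rectangles without covariance restrictions \citep{gz2026,lm2026,cckk2026}. The first two of these papers assume sub-exponential or sub-Gaussian entries and use the surface geometry of Gaussian polyhedra. \cite{cmu2026} give couplings for both bootstrap schemes, with bounds involving the Euclidean norms of the rows. To our knowledge, these works contain no shorter route to the theorems of \cite{deng2020}.

The proofs in \cite{deng2020} and \cite{cckk2022} bound a vertical difference between smoothed distribution functions. The bound involves the probability that an interpolated maximum falls in a narrow strip, an idea that goes back to \cite{bentkus2003}. That probability must then be controlled by further comparisons. In \cite{deng2020} this takes a weighted permutation invariance lemma, a second application of the comparison theorem, and a separate anti-concentration theorem. In \cite{cckk2022} it takes about $\log n$ rounds of comparison.

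We do not estimate the strip probability. Let $S_\theta$, $0\le\theta\le1$, interpolate between two sums, and put
\begin{equation}\label{eq:intro}
H(\theta,t)=\E f(S_\theta-t\mathbf 1),\qquad f(x)=\frac1{1+e^{x_1}+\cdots+e^{x_p}}.
\end{equation}
The higher derivatives of $f$ are dominated by its first derivatives. A single Taylor expansion then gives
\begin{equation}\label{eq:key}
|\partial_\theta H|\le\kappa\,\partial_tH,
\end{equation}
where $\kappa$ depends only on moments of the summands. Thus $H$ is monotone along the lines $t\pm\kappa\theta$, and $H(0,t-\kappa)\le H(1,t)\le H(0,t+\kappa)$. This is the entire comparison argument. Together with one truncation and one exponential inequality, it yields the three main theorems of \cite{deng2020}. The only specialized result we quote is the Gaussian anti-concentration bound that is also quoted there. It is not needed when the inflation is above the threshold mentioned in the abstract.

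Several ingredients are borrowed. Softmax smoothing and the multiplicative stability of its derivatives come from \cite{chatterjee2005}, \cite{cck2013} and \cite{dz2020}. The function $f$ in \eqref{eq:intro} is used by \cite{gz2026}, and logistic smoothing also by \cite{cckk2026}. We interpolate by mixing the laws of the summands, as in \cite{ky2017}; this is a continuous form of the random-order replacement of \cite{dz2020}. Comparing two partial derivatives and integrating along lines is a device from percolation theory \citep{ag1991}. Deriving anti-concentration from a moment-matching sum with a Gaussian component is an idea of \cite{dz2020}, and the particular sum we use appears in \cite{gz2026}. The passage from distribution functions to coverage follows \cite{deng2020}. Our contribution is inequality \eqref{eq:key} for maxima of sums, which we have not seen elsewhere, and the proof built on it.

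Section 2 states the coverage bounds and the distributional result behind them. Section 3 states the comparison theorem. The Appendix contains all proofs.

\medskip
\textit{Notation.} As in \cite{deng2020}, we take $\log p\ge1$. Subtracting the common mean changes neither $T_n$ nor the bootstrap, so we assume $\E X_i=0$. Let
\[
L=\log(np),\qquad M_4^4=\max_j\frac1n\sum_{i=1}^n\E X_{i,j}^4\in(0,\infty),\qquad \sigma_j^2=\frac1n\sum_{i=1}^n\E X_{i,j}^2 .
\]
With $\sigma_{(1)}\le\cdots\le\sigma_{(p)}$ the ordered standard deviations, their soft minimum is
\begin{equation}\label{eq:soft}
\osig=\min_{1\le j\le p}\frac{2+\sqrt{2\log p}}{1/\sigma_{(1)}+(1+\sqrt{2\log j})/\sigma_{(j)}}.
\end{equation}
We read $1/0$ as $\infty$. For a tensor, $\|\cdot\|_{\max}$ and $\|\cdot\|_1$ are the maximum and the sum of the absolute entries, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. We write $f^{(m)}$ for the tensor of $m$-th derivatives and $f^{(m)}(x)[v_1,\ldots,v_m]=\langle f^{(m)}(x),v_1\otimes\cdots\otimes v_m\rangle$. The vector of ones is $\mathbf 1$.

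\section{Coverage of conservative and exact bootstrap}

Let $\overline X_n$ be the sample mean, and let $\P^*$ and $\E^*$ be conditional on the data. Two schemes are considered.

\smallskip
\textit{(i) Empirical bootstrap.} The vectors $X_1^*,\ldots,X_n^*$ are independent uniform draws from the list $X_1-\overline X_n,\ldots,X_n-\overline X_n$.

\smallskip
\textit{(ii) Multiplier bootstrap with third moment match.} Here $X_i^*=W_i(X_i-\overline X_n)$, where the $W_i$ are i.i.d., independent of the data, and satisfy
\begin{equation}\label{eq:match}
\E W_1=0,\quad \E W_1^2=1,\quad \E e^{tW_1}\le e^{\tau_0^2t^2/2}\ \ \forall t,\quad (\E W_1^3-1)\sum_{i=1}^n\E X_i^{\otimes3}=0 .
\end{equation}
The last condition holds when $\E W_1^3=1$, and also when the average third moment tensor vanishes.

\smallskip
Put $T_n^*=\max_j\sum_iX_{i,j}^*/\sqrt n$. For $0<\alpha<1$ let $t_\alpha=\inf\{t:\P\{T_n\le t\}\ge1-\alpha\}$, and define $t_\alpha^*$ likewise from $\P^*$ and $T_n^*$. A constant with subscript ``boot'' is numerical in scheme (i) and depends only on $\tau_0$ in scheme (ii). For $M\ge M_4$ define
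\[
\ve_M=\Big(\frac{L^3}{n}\Big)^{1/4}M,\qquad
\gamma_M=\frac{\ve_M\sqrt{\log p}}{\osig},\qquad
q(\ve)=\P\Big\{\|\boldsymbol X\|_{\max}>\frac{\sqrt n\,\ve}{L}\Big\}.
\]
The tail probability in \cite{deng2020} is then
\[
q_0(M,\ve)=\P\Big\{\|\boldsymbol X\|_{\max}>\max\big[M(n/L)^{1/4},\sqrt n\,\ve/L\big]\Big\}=q(\ve\vee\ve_M).
\]

\subsection{Coverage of conservative bootstrap}

For an inflation factor $\epsilon_n\ge0$, the one-sided coverage error is
\[
\eta^*_{n,\alpha}(\epsilon_n)=\max\big[0,\ 1-\alpha-\P\{T_n\le(1+\epsilon_n)t_\alpha^*\}\big].
\]

\begin{theorem}\label{thm:cons}
Consider scheme (i) or (ii). Let $M\ge M_4$, and let $0<\eta_0<1-\alpha$ satisfy $t_{\alpha+\eta_0}>0$. Put $s_n=\epsilon_nt_{\alpha+\eta_0}/(1+\epsilon_n)$ and
\[
R_n=\min\bigg\{\Big(\frac{L^3}{n}\Big)^{1/2}\frac{M^2}{s_n^2},\ \Big(\frac{L^3\log p}{n}\Big)^{1/2}\frac{M^2}{s_n\osig},\ \Big(\frac{L^3(\log p)^2}{n}\Big)^{1/4}\frac M{\osig}\bigg\}.
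\]
Then, for a constant $K=K_{\boot}\ge1$,
\begin{equation}\label{eq:cons}
\eta^*_{n,\alpha}(\epsilon_n)\le C_{\boot,\eta_0}\Big(R_n\,I\{s_n<K\ve_M\}+\frac1{np}+q_0(M,s_n)\Big).
\end{equation}
\end{theorem}

Take $\epsilon_n=0.01$, so that $s_n=t_{\alpha+\eta_0}/101$, and bound the indicator by one. This gives Theorem~1 of \cite{deng2020}. General $\epsilon_n$ gives Theorem~2 of that paper, in which $s_n$ replaces $t_{\alpha+\eta_0}/101$ throughout. The indicator in \eqref{eq:cons} is new, and the assumption $\log(np)\le c_0n$ made there is not needed.

\subsection{Coverage of exact bootstrap}

The next statement is Theorem~3 of \cite{deng2020}.

\begin{theorem}\label{thm:exact}
For scheme (i) or (ii) and every $M\ge M_4$,
\[
\big|\P\{T_n\le t_\alpha^*\}-(1-\alpha)\big|\le4\,\P\big\{\|\boldsymbol X\|_{\max}>M(n/L)^{1/4}\big\}+C_{\boot}\Big(\frac{L^3(\log p)^2}{n}\Big)^{1/4}\frac M{\osig}.
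\]
\end{theorem}

\begin{remark}
The common mean is left implicit in the statements of \cite{deng2020}, whose proof assumes $\E X_i=0$. It cannot be dropped. Let $p=3$ and $X_{i,j}=N_{i,j}+(-1)^ib$ with i.i.d.\ standard normal $N_{i,j}$. Then $\P\{T_n\le0\}=1/8$, so $t_{0.7}>0$. The bootstrap law converges to that of $\max_{1\le j\le3}N_j+bN_0$, with $N_0,\ldots,N_3$ i.i.d.\ standard normal. For large $b$, the $0.4$-quantile of this limit is negative. With $\alpha=0.6$ and $\eta_0=0.1$, both coverage probabilities are therefore at most $1/8+o(1)$, whereas both bounds, computed from the centered data, tend to zero.
\end{remark}

\subsection{An example}

\begin{example}
Suppose $\E\exp(|X_{i,j}/B_n|^k)\le2$ for all $i,j$, where $k=1$ or $2$. Take $\epsilon_n=0.01$ and assume, for a large enough $C_{\boot}$, that
\[
n\ge C_{\boot}\max\big\{L^3M_4^4/t_{\alpha+\eta_0}^4,\ L^{2+2/k}B_n^2/t_{\alpha+\eta_0}^2\big\}.
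\]
With $M=M_4$, the indicator in \eqref{eq:cons} vanishes, and a union bound gives $q_0(M,s_n)\le2/(np)$. Hence $\eta^*_{n,\alpha}(0.01)\le C_{\boot,\eta_0}/(np)$. The corresponding bound in Corollary~1 of \cite{deng2020} contains the term $(L^3/n)^{1/2}M_4^2/t_{\alpha+\eta_0}^2$.
\end{example}

\subsection{From the LP pre-distance to coverage}

The L\'evy--Prokhorov (LP) pre-distance between the laws of two random variables is
\[
\eta(\ve;T,T')=\sup_t\max\big[\P\{T\le t-\ve\}-\P\{T'\le t\},\ \P\{T'\le t-\ve\}-\P\{T\le t\}\big].
\]
It is nonincreasing in $\ve$. Let $\eta_n^*(\ve)$ be its value for the law of $T_n$ and the conditional law of $T_n^*$. Theorems~\ref{thm:cons} and \ref{thm:exact} follow from the next result by inverting distribution functions.

\begin{theorem}\label{thm:LP}
For scheme (i) or (ii) there is $K=K_{\boot}\ge1$ with the following properties. Let $\ve\ge K\ve_{M_4}$ and $d=q(\ve)+2/(np)$.
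\begin{itemize}
\item[(a)] There is an event $\Omega$, determined by the data, such that $\P(\Omega^c)\le d$ and $\eta_n^*(\ve)\le d$ on $\Omega$.
\item[(b)] $\sup_t\P\{t\le T_n\le t+\ve\}\le2d+15\,\ve\sqrt{\log p}/\osig$.
\end{itemize}
\end{theorem}

\section{Comparison Theory}

\subsection{Logistic smoothing}

Let $f$ be as in \eqref{eq:intro} and put $g_j=-\partial f/\partial x_j=e^{x_j}f^2>0$. For all $t$ and $r>0$, the definition of $f$ gives
\begin{equation}\label{eq:sandwich}
I\{\max_jx_j\le t-r\}-pe^{-r}\le f(x-t\mathbf1)\le I\{\max_jx_j\le t+r\}+e^{-r}.
\end{equation}
Moreover $\partial_tf(x-t\mathbf1)=\sum_jg_j(x-t\mathbf1)$. The following lemma bounds the higher derivatives by the same functions $g_j$.

\begin{lemma}\label{lem:f}
All derivatives of $f$ are bounded, and for $x,h,v_1,\ldots,v_4\in\R^p$,
\begin{gather}
\|f^{(2)}(x)\|_1\le3\sum_jg_j(x),\qquad \|f^{(3)}(x)\|_1\le13\sum_jg_j(x),\label{eq:f23}\\
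\big|f^{(4)}(x+h)[v_1,\ldots,v_4]\big|\le75\,e^{3\|h\|_\infty}\sum_jg_j(x)\max_kv_{k,j}^4,\label{eq:f4}\\
g_j(x+h)\ge e^{-3\|h\|_\infty}g_j(x).\label{eq:stab}
\end{gather}
\end{lemma}

\subsection{Comparison theorem for the maxima}

\begin{theorem}\label{thm:comp}
Let $U_1,\ldots,U_n,V_1,\ldots,V_n$ and $G\sim N(0,\Sigma)$ be independent mean zero vectors in $\R^p$. Suppose $\E e^{3\|U_i\|_\infty}\le B$ and $\E e^{3\|V_i\|_\infty}\le B$ for all $i$. Define
\begin{gather*}
\Delta_2=\Big\|\Sigma+\sum_i(\E V_i^{\otimes2}-\E U_i^{\otimes2})\Big\|_{\max},\qquad
\Delta_3=\Big\|\sum_i(\E V_i^{\otimes3}-\E U_i^{\otimes3})\Big\|_{\max},\\
m_{i,j}=\E U_{i,j}^4e^{3\|U_i\|_\infty}+\E V_{i,j}^4e^{3\|V_i\|_\infty},\qquad
\kappa=2\Delta_2+3\Delta_3+140B^2\max_j\sum_im_{i,j},
\end{gather*}
and suppose $\kappa<\infty$. Then for every $r>0$,
\[
\eta\Big(\kappa+2r;\ \max_j\sum_iU_{i,j},\ \max_j\Big\{G_j+\sum_iV_{i,j}\Big\}\Big)\le(p+1)e^{-r}.
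\]
\end{theorem}

The moments enter only through the shift $\kappa$, and only through their sums over $i$. The error in probability does not involve them. This accounts for the indicator in \eqref{eq:cons}.

\subsection{Gaussian anti-concentration}

We quote the following refinement of the inequality of \cite{nazarov2003}. It is used only for part (b) of Theorem~\ref{thm:LP}.

\begin{proposition}[{\citealp[Theorem 10]{dz2020}}]\label{prop:gauss}
Let $(N_1,\ldots,N_p)$ be a Gaussian vector with arbitrary means and correlations and with standard deviations $\sigma_j>0$. With $\osig$ as in \eqref{eq:soft},
\[
\sup_t\P\{t\le\max_jN_j\le t+\ve\}\le\ve\,(2+\sqrt{2\log p})/\osig\qquad\text{for all }\ve>0.
\]
\end{proposition}

\appendix

\section{Proofs in Section 2}

\subsection{Proof of Theorems \ref{thm:cons} and \ref{thm:exact}}

Let $F$ be the distribution function of $T_n$. Take $K,\ve,d,\Omega$ as in Theorem~\ref{thm:LP}, and let $w$ be the right-hand side of part (b). By part (a) and the definition of $t_\alpha^*$, on $\Omega$ we have $F(t_\alpha^*+\ve)\ge1-\alpha-d$ and $F(t-\ve)\le1-\alpha+d$ for all $t<t_\alpha^*$. Combining these with part (b),
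\begin{equation}\label{eq:quant}
F(t_\alpha^*+\ve)\ge1-\alpha-d,\qquad |F(t_\alpha^*)-(1-\alpha)|\le d+w\qquad\text{on }\Omega.
\end{equation}

\textit{Exact bootstrap.} Take $\ve=K\ve_M$, so that $d\le q(\ve_M)+2/(np)$. If $\alpha+d+w<1$, then \eqref{eq:quant} gives $t_\alpha^*\ge t_{\alpha+d+w}$ on $\Omega$. Hence $\P\{T_n\le t_\alpha^*\}\ge1-\alpha-2d-w$, a bound that is trivial in the remaining case. Conversely, on $\Omega$ the event $T_n\le t_\alpha^*$ implies $F(T_n)\le1-\alpha+d+w$, and $\P\{F(T_n)\le u\}\le u$ for all $u\ge0$. Therefore
\[
\big|\P\{T_n\le t_\alpha^*\}-(1-\alpha)\big|\le2d+w\le4q(\ve_M)+8/(np)+15K\gamma_M .
\]
Taking $j=p$ in \eqref{eq:soft} shows $\osig\le\sigma_{(p)}\le M$, so $\gamma_M\ge n^{-1/4}\ge1/(np)$. This proves Theorem~\ref{thm:exact}.

\medskip
\textit{Conservative bootstrap.} Take $\ve=s_n\vee K\ve_M$, so that $d\le q_0(M,s_n)+2/(np)$. Write $\eta^*=\eta^*_{n,\alpha}(\epsilon_n)$.

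Suppose first that $s_n\ge K\ve_M$. If $d\le\eta_0$, then \eqref{eq:quant} gives, on $\Omega$,
\[
(1+\epsilon_n)t_\alpha^*\ge(1+\epsilon_n)(t_{\alpha+d}-s_n)=t_{\alpha+d}+\epsilon_n(t_{\alpha+d}-t_{\alpha+\eta_0})\ge t_{\alpha+d},
\]
and so $\eta^*\le2d$. If $d>\eta_0$, then $\eta^*\le1\le d/\eta_0$. In either case \eqref{eq:cons} holds.

Suppose next that $s_n<K\ve_M$. If $d+w\le\eta_0$, then on $\Omega$ we have $t_\alpha^*\ge t_{\alpha+d+w}\ge t_{\alpha+\eta_0}>0$. Inflation thus only increases $t_\alpha^*$, and $\eta^*\le2d+w$. If $d+w>\eta_0$, then $\eta^*\le(d+w)/\eta_0$. Since also $\eta^*\le1$,
\[
\eta^*\le\{4d+15K\min(1,\gamma_M)\}/\eta_0 .
\]
Finally, $\ve_M/s_n>1/K$ implies
\[
R_n=\min\{(\ve_M/s_n)^2,\ (\ve_M/s_n)\gamma_M,\ \gamma_M\}\ge K^{-2}\min(1,\gamma_M),
\]
which gives \eqref{eq:cons}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:LP}}

Let $\delta\in(0,1)$ be a constant to be chosen in Step 3, and set $K=e^{4/\delta^2}\ge1/\delta$. In this proof $\lesssim$ hides constants that depend at most on $\tau_0$, and not on $\delta$. Define
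\[
a=\frac{\sqrt n\,\ve}{L},\qquad \xi_i=\frac{X_i}{a},\qquad \txi_{i,j}=\xi_{i,j}I\{|\xi_{i,j}|\le1\},\qquad A_m=\sum_i\E\xi_i^{\otimes m},
\]
and let $\mu_i=\E\txi_i$ and $\widehat\mu=n^{-1}\sum_i\txi_i$. In these units,
\begin{equation}\label{eq:units}
T_n=\frac\ve L\max_j\sum_i\xi_{i,j},\qquad \max_j\sum_i\E\xi_{i,j}^4=L\Big(\frac{\ve_{M_4}}{\ve}\Big)^4\le\frac L{K^4}.
\end{equation}

\smallskip
\noindent$\bullet$ \textit{Step 1: moments after truncation.}
For $m\le3$, truncation changes a product $\xi_{i,j_1}\cdots\xi_{i,j_m}$ only if its largest factor exceeds one in absolute value. The change is thus at most $\sum_k\xi_{i,j_k}^4$, and \eqref{eq:units} gives
\begin{equation}\label{eq:bias}
\max_j\sum_i|\mu_{i,j}|\le\delta^2L,\qquad \Big\|\sum_i\E\txi_i^{\otimes m}-A_m\Big\|_{\max}\le3\delta^2L\quad(m=2,3).
\end{equation}

Let $D\ge L$, and let $z_i\in[-1,1]$ be independent with $\sum_i\E z_i^2\le D/K^2$. Use $e^{\pm\lambda z_i}\le1\pm\lambda z_i+e^\lambda z_i^2$ with $\lambda=8/\delta^2$, so that $e^\lambda=K^2$. Markov's inequality gives the Bennett-type bound
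\[
\P\Big\{\Big|\sum_i(z_i-\E z_i)\Big|>\delta^2D\Big\}\le2e^{-8D+D}\le2e^{-7L}.
\]
By \eqref{eq:units} and the Cauchy--Schwarz inequality, this applies with $D=L$ to each entry of $\txi_i^{\otimes m}$, $m=2,3,4$. If $L\le n$, it also applies with $D=\sqrt{nL}$ to each entry of $\txi_i$. There are at most $4p^4\le4e^{4L}$ entries in all. So all these deviation bounds hold on an event $\Omega_1$ with $\P(\Omega_1^c)\le8e^{-3L}\le2/(np)$. On $\Omega_1$,
\begin{equation}\label{eq:emp}
\Big\|\sum_i\txi_i^{\otimes m}-A_m\Big\|_{\max}\le4\delta^2L\quad(m=2,3),\qquad \max_j\sum_i\txi_{i,j}^4\le2\delta^2L,\qquad n\|\widehat\mu\|_\infty^2\le4\delta L .
\end{equation}
The last bound follows from $n\|\widehat\mu\|_\infty\le\delta^2\sqrt{nL}+\delta^2L$ if $L\le n$, and from $n\widehat\mu_j^2\le(n\sum_i\txi_{i,j}^4)^{1/2}$ if $L>n$.

\smallskip
\noindent$\bullet$ \textit{Step 2: centering.}
Let $\zeta$ be a random vector in $[-1,1]^p$ with mean $\nu$. Centering changes its second moments by $-\nu_j\nu_k$ and its third moments by
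\[
2\nu_j\nu_k\nu_l-\nu_j\E\zeta_k\zeta_l-\nu_k\E\zeta_j\zeta_l-\nu_l\E\zeta_j\zeta_k .
\]
In absolute value, both changes are $\lesssim\sum_{u\in\{j,k,l\}}(\nu_u^2+\E\zeta_u^4)$. Also $\E(\zeta_j-\nu_j)^4\le16\,\E\zeta_j^4$. Apply these facts to each $\txi_i$ and to the empirical distribution of $\txi_1,\ldots,\txi_n$. By \eqref{eq:units}--\eqref{eq:emp}, the vectors $U_i=\txi_i-\mu_i$ and $\widehat U_i=\txi_i-\widehat\mu$ in $[-2,2]^p$ satisfy, for $m=2,3$,
\begin{align}
\Big\|\sum_i\E U_i^{\otimes m}-A_m\Big\|_{\max}+\max_j\sum_i\E U_{i,j}^4&\lesssim\delta L,\label{eq:U}\\
\Big\|\sum_i\widehat U_i^{\otimes m}-A_m\Big\|_{\max}+\max_j\sum_i\widehat U_{i,j}^4&\lesssim\delta L\qquad\text{on }\Omega_1.\label{eq:Uhat}
\end{align}

\smallskip
\noindent$\bullet$ \textit{Step 3: comparison.}
We apply Theorem~\ref{thm:comp} to $8U_i$, $8V_i$ and $8G$, realized independently, for two choices of the laws of $V_i$ and $G$. In both, $U_i$ has its unconditional law.

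For part (a), let $\Omega=\Omega_1\cap\{\|\boldsymbol X\|_{\max}\le a\}$, so that $\P(\Omega^c)\le d$. Fix data in $\Omega$, let $V_i$ have the conditional law of $X_i^*/a$, and let $G=0$. Since no entry is truncated on $\Omega$, $V_i$ is either a uniform draw from $\widehat U_1,\ldots,\widehat U_n$ or equal in law to $W_i\widehat U_i$. Thus
\[
\sum_i\E V_i^{\otimes m}=c_m\sum_i\widehat U_i^{\otimes m},
\]
where $c_m=1$ in scheme (i) and $c_m=\E W_1^m$ in scheme (ii). By \eqref{eq:match}, $c_mA_m=A_m$ and $|c_m|\lesssim1$ for $m=2,3$. Moreover, $\|8V_i\|_\infty$ is at most $16$ or $16|W_i|$, and $\E(1+W_1^4)e^{48|W_1|}\lesssim1$. Hence $B\lesssim1$, and \eqref{eq:U} and \eqref{eq:Uhat} give $\kappa\lesssim\delta L$.

For part (b), let $V_i$ have the law of $2b_iU_i$ with an independent $b_i\sim\mathrm{Bernoulli}(1/8)$, and let $G\sim N(0,A_2/2)$. Here $\|V_i\|_\infty\le4$, $\E(2b_i)^2=1/2$ and $\E(2b_i)^3=1$. So again $B\lesssim1$, and \eqref{eq:U} gives $\kappa\lesssim\delta L$.

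Now fix $\delta$, depending only on $\tau_0$, so small that $\kappa/8+\delta^2L\le L/2$ in both cases. Theorem~\ref{thm:comp} with $r=2L$, after division by $8$, yields
\[
\eta\Big(L-\delta^2L;\ \max_j\sum_iU_{i,j},\ \max_j\Big\{G_j+\sum_iV_{i,j}\Big\}\Big)\le(p+1)e^{-2L}\le\frac2{np}.
\]
By \eqref{eq:bias}, $\|\sum_i\xi_i-\sum_iU_i\|_\infty\le\delta^2L$ outside an event of probability $q(\ve)$. Multiplying by $\ve/L$, we obtain
\begin{equation}\label{eq:final}
\eta(\ve;T_n,T')\le d,\qquad T'=\frac\ve L\max_j\Big\{G_j+\sum_iV_{i,j}\Big\}.
\end{equation}
With the first choice, $T'$ has the conditional law of $T_n^*$, which proves (a).

With the second choice, condition on the $V_i$. Then $T'$ is the maximum of a Gaussian vector with variances $\sigma_j^2/2$. Part (b) is vacuous if $\osig=0$. Otherwise \eqref{eq:final} and Proposition~\ref{prop:gauss} give
\[
\P\{t\le T_n\le t+\ve\}\le2d+\P\{t-\ve\le T'\le t+2\ve\}\le2d+\frac{3\sqrt2\,\ve\,(2+\sqrt{2\log p})}{\osig}.
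\]
Since $\log p\ge1$, this proves (b). \hfill$\square$

\section{Proofs in Section 3}

\subsection{Proof of Lemma \ref{lem:f}}

Put $\pi_j=e^{x_j}f(x)$, so that $\sum_j\pi_j<1$ and $g_j=f\pi_j$. The gradient of $\log g_j$ is the $j$-th basis vector minus $2\pi$, which has $\ell_1$ norm at most $3$. Hence $|\log g_j(x+h)-\log g_j(x)|\le3\|h\|_\infty$. This gives \eqref{eq:stab} and reduces \eqref{eq:f4} to the case $h=0$.

The chain rule for $1/(1+y)$ with $y=\sum_je^{x_j}$ gives
\[
f^{(m)}(x)[v_1,\ldots,v_m]=f(x)\sum_{\mathcal P}(-1)^{|\mathcal P|}\,|\mathcal P|!\prod_{A\in\mathcal P}\Big(\sum_j\pi_j\prod_{k\in A}v_{k,j}\Big),
\]
where $\mathcal P$ runs over the partitions of $\{1,\ldots,m\}$. The sum $\sum_{\mathcal P}|\mathcal P|!$ equals $3$, $13$ and $75$ for $m=2$, $3$ and $4$. Each product over $A\in\mathcal P$ defines a tensor with nonnegative entries summing to $(\sum_j\pi_j)^{|\mathcal P|}\le\sum_j\pi_j$. This proves \eqref{eq:f23} and the boundedness of all derivatives.

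For $m=4$, let $u_j=\max_k|v_{k,j}|$. H\"older's inequality gives $\sum_j\pi_ju_j^{|A|}\le(\sum_j\pi_ju_j^4)^{|A|/4}$. Each product is therefore at most $\sum_j\pi_ju_j^4$ in absolute value, which proves \eqref{eq:f4}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:comp}}

Independently for each $i$, let $Z_i=V_i$ with probability $\theta$ and $Z_i=U_i$ otherwise. Put
\[
S=\sqrt\theta\,G+\sum_iZ_i-t\mathbf1,\qquad S_{-i}=S-Z_i,\qquad H(\theta,t)=\E f(S).
\]
The function $H$ is continuous on $[0,1]\times\R$ and continuously differentiable on $(0,1)\times\R$. The law of each $Z_i$ is affine in $\theta$. The product rule and Gaussian integration by parts therefore give
\begin{equation}\label{eq:dH}
\partial_tH=\sum_j\E g_j(S),\qquad
\partial_\theta H=\tfrac12\big\langle\Sigma,\E f^{(2)}(S)\big\rangle+\sum_i\big\{\E f(S_{-i}+V_i)-\E f(S_{-i}+U_i)\big\}.
\end{equation}

For $x,y,z\in\R^p$, expand $f(x+y)$, $f^{(2)}(x+z)$ and $f^{(3)}(x+z)$ about $x$, with remainders involving $f^{(4)}$. This gives
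\[
f(x+y)-f(x)-\sum_{m=2}^3\frac{\langle f^{(m)}(x+z),y^{\otimes m}\rangle}{m!}
=f^{(1)}(x)[y]-\tfrac12f^{(3)}(x)[y,y,z]+\mathrm{Rem}.
\]
The three remainders have coefficients $1/24$, $1/4$ and $1/6$, whose sum times $75$ is less than $35$. So by \eqref{eq:f4},
\[
|\mathrm{Rem}|\le35\,e^{3\|y\|_\infty+3\|z\|_\infty}\sum_jg_j(x)(y_j^4+z_j^4).
\]
Take $x=S_{-i}$, $z=Z_i$ and $y=Y$, where $Y$ is an independent copy of $U_i$ or of $V_i$. These three vectors are independent, and $Y$ and $Z_i$ have mean zero. Hence the two explicit terms on the right have expectation zero, and
\[
\E|\mathrm{Rem}|\le70B\sum_jm_{i,j}\,\E g_j(S_{-i}).
\]
By \eqref{eq:stab}, independence and Jensen's inequality,
\[
\E g_j(S)\ge\E g_j(S_{-i})\,\E e^{-3\|Z_i\|_\infty}\ge\E g_j(S_{-i})/B.
\]
Consequently,
\[
\Big|\E f(S_{-i}+Y)-\E f(S_{-i})-\sum_{m=2}^3\frac{\langle\E f^{(m)}(S),\E Y^{\otimes m}\rangle}{m!}\Big|\le70B^2\sum_jm_{i,j}\,\E g_j(S).
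\]
The tensors $\E f^{(m)}(S)$ do not depend on $i$. Subtract the two cases of $Y$, sum over $i$, and use \eqref{eq:dH} and \eqref{eq:f23}:
\[
|\partial_\theta H|\le\Big(\frac32\Delta_2+\frac{13}6\Delta_3+140B^2\max_j\sum_im_{i,j}\Big)\sum_j\E g_j(S)\le\kappa\,\partial_tH .
\]

It follows that $H(\theta,t+\kappa\theta)$ is nondecreasing in $\theta$ and $H(\theta,t-\kappa\theta)$ is nonincreasing in $\theta$. Thus $H(0,t)\le H(1,t+\kappa)$ and $H(1,t)\le H(0,t+\kappa)$ for all $t$. Let $T$ and $T'$ be the two maxima in the theorem. By \eqref{eq:sandwich},
\[
\P\{T\le t-r\}-pe^{-r}\le H(0,t)\le H(1,t+\kappa)\le\P\{T'\le t+\kappa+r\}+e^{-r}.
\]
The same bound holds with $T$ and $T'$ exchanged, and the theorem follows. \hfill$\square$

\end{document}
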